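\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{booktabs, enumitem}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\enc}[1]{\mathbf{enc}(#1)}
\renewcommand{\epsilon}{\varepsilon}

\title{Hesse Excused: \\ A Short Proof of the Solution Bound \\ for Convex Polynomial Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To minimize a convex function with the ellipsoid method, one must know how far from the origin to look. Slot, Steurer and Wiedmer (2025) answered this question for convex polynomials. If such a polynomial is bounded from below on a polyhedron, then it has a minimizer whose norm is at most exponential in a polynomial of the input size. Their proof studies the Hessian determinant using Sard's theorem and convex duality, and then handles the constraints in three further steps.

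We give an elementary proof of the full theorem that takes about a page and uses no second derivatives. Lagrange interpolation and the tangent inequality show that the nonlinear part of a convex polynomial is determined by linear forms that grow at most like its square root. Fixing these forms leaves a linear program. By Cramer's rule, this program has a solution whose norm is bounded by a multiple of its own square root, and the theorem follows with an explicit radius. The polynomial-time algorithm and the structure theorem of Slot, Steurer and Wiedmer are short consequences.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

The running time of the ellipsoid method depends on the logarithm of the radius of its starting ball~\cite{GLS88}. A polynomial-time algorithm for a class of convex programs therefore usually begins with a \emph{solution bound}: a proof that some optimal solution has norm at most exponential in a polynomial of the input size. For linear and convex quadratic programs, Cramer's rule provides one, since an optimal solution can be read off from a system of linear equations~\cite{Kha79, KTK80}.

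In higher degree the optimality conditions are nonlinear, and the minimizers may be irrational. Slot, Steurer and Wiedmer~\cite{SSW25} proved that a solution bound nevertheless holds for every convex polynomial over every polyhedron. They deduced that such programs can be solved approximately in polynomial time, which answers a question of Nesterov~\cite{Nes21}. The purpose of this paper is to show that their theorem also follows from Cramer's rule, together with one elementary inequality.

\subsection{Minimizers of convex polynomials}

A proof must use both that the objective is convex and that it is a polynomial. The nonconvex quartic $(x_n-2)^2+\sum_{i<n}(x_i-x_{i+1}^2)^2$ has a single minimizer, whose first coordinate is $2^{2^{n-1}}$. The convex function $e^t$ is bounded from below and has no minimizer at all.

\paragraph{The quadratic case.}
A convex quadratic with no constant term has the form $\langle c,x\rangle+g(x)$, where $g(x)=\|Lx\|^2$ for some matrix $L$. Two features of this form matter to us. The vector $Lx$ determines $g(x)$, and its length is only $\sqrt{g(x)}$.

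\paragraph{Higher degree.}
We show that both features persist in every degree, up to factors of polynomial bit length. The rows of $L$ are simply the gradients of $g$ at the points of a small integer grid. Nothing else about convex polynomials is needed.

\subsection{Main contributions}

We work in the input model of~\cite{SSW25}. For a polyhedron $P=\{x\in\R^n: Ax\le b\}$ with rational data, $\enc{P}$ is the total bit length of $A$ and $b$. For $f\in\Q[x_1,\dots,x_n]$, the size $\enc{f}$ is, up to a constant factor, $n+\deg(f)$ plus the total bit length of the \emph{nonzero} coefficients. In particular, the degree is not fixed and the encoding is sparse. Our contribution is a new proof of the following theorem.

\begin{restatable}[{\cite[Theorem 1.1]{SSW25}}]{theorem}{ThmMain}\label{THM:main}
If a convex polynomial $f\in\Q[x]$ is bounded from below on a nonempty rational polyhedron $P$, then it has a minimizer $x^*$ on $P$ with
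\[
\log\|x^*\|\le\poly(\enc{f},\,\enc{P}).
\]
\end{restatable}

The proof gives an explicit bound. If the data are integers, the degree is at most $d\ge2$, and $B$ bounds both the entries of $A,b$ and the sum of the coefficients of $f$, all in absolute value, then $\log\|x^*\|\le O(nd^2\log(ndB))$. We also rederive the algorithmic consequence.

\begin{restatable}[{\cite[Corollary 1.2]{SSW25}}]{corollary}{CorMain}\label{COR:main}
There is an algorithm that takes a convex polynomial $f\in\Q[x]$, a nonempty rational polyhedron $P$ and $\epsilon>0$, and either reports correctly that $\inf_P f=-\infty$ or returns $\tilde x\in P$ with $f(\tilde x)\le\min_P f+\epsilon$. Its running time is $\poly(\enc{f},\,\enc{P},\,\log(1/\epsilon))$.
\end{restatable}

Our tool is the following extension of the two features of quadratics noted above.

\begin{restatable}[Square-root bound]{proposition}{PropRoot}\label{PROP:root}
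Let $d\ge2$ and $B\ge1$ be integers, and put $K\coloneqq(2d)^{d+1}B$. Let $g=\sum_\alpha g_\alpha x^\alpha\in\Z[x]$ be convex, with all terms of degree between $2$ and $d$, and with $\sum_\alpha|g_\alpha|\le B$. Let $L$ be the matrix with rows $\nabla g(a)$, $a\in\{0,1,\dots,d\}^n$. Then the entries of $L$ are integers of absolute value at most $K$, and for all $x,y\in\R^n$,
\begin{enumerate}[label=\textup{(\roman*)}, noitemsep]
\item $Lx=Ly$ implies $g(x)=g(y)$;
\item $g(x)\ge0$ and $\|Lx\|_\infty\le K\sqrt{1+g(x)}$.
\end{enumerate}
\end{restatable}

\subsection{Comparison with the original proof}

The only earlier proof of Theorem~\ref{THM:main} that we know is the one in~\cite{SSW25}. It first establishes a structure theorem, which splits $f$ into a linear function and a polynomial on a subspace with a strongly convex lower bound. It then characterizes unboundedness, bounds a projection of the minimizers, and lifts this projection back to $P$. Table~\ref{TABLE:comparison} lists what replaces each step. In our proof the structure theorem and the test for unboundedness are no longer prerequisites. Both come out afterwards (Appendix~\ref{APP:structure} and Section~\ref{SEC:algorithm}).

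\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.7cm}p{7.2cm}p{5cm}}
\toprule
\textbf{task} & \textbf{proof in \cite{SSW25}} & \textbf{this paper}\\
\midrule
find directions of linearity & Hessian determinant; Sard's theorem; almost convexity of the range of $\nabla f$, via convex conjugates & a polynomial that vanishes on a grid is zero\\ \addlinespace
prove growth in the other directions & orthogonalization and change of variables; the quadrature-based bound of~\cite{ACZ24}; Schwartz--Zippel; eigenvalue bounds & Lagrange interpolation and the tangent inequality\\ \addlinespace
handle the constraints & limit argument with recession cones of projections; Farkas certificate; lifting by Cramer's rule & one linear program and Cramer's rule\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{THM:main}.}
\label{TABLE:comparison}
\end{table}

We keep three ideas from~\cite{SSW25}: treating $v\mapsto\langle\nabla f(\cdot),v\rangle$ as a linear map, testing polynomials on a grid, and applying Cramer's rule to a system whose right-hand side is bounded but possibly irrational.

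\subsection{Related work}

\paragraph{Existence of minimizers.}
Without the norm bound, Theorem~\ref{THM:main} is a classical result of Frank--Wolfe type; see Belousov and Klatte~\cite{BK02}. The work closest to ours in technique is the recent attainment theorem of Lee, Li and Pham~\cite{LLP26}. They control the homogeneous parts of a convex polynomial by interpolation along a segment (their Lemma~2.3), deduce quadratic growth by compactness (Lemma~2.4), and optimize over the fibers of a projection (Lemma~3.1). Our interpolation step and our use of fibers are the same devices. Their arguments are qualitative and give no bound in terms of the input size. What we add is the explicit inequality in Proposition~\ref{PROP:root}(ii), and the observation that together with Cramer's rule it proves the whole theorem.

\paragraph{Quadratic lower bounds.}
Ahmadi, Chaudhry and Zhang~\cite[Lemma 5]{ACZ24} show that a convex polynomial lies above its second-order Taylor expansion, once the quadratic term is scaled down by a factor that depends on the degree. This is the source of growth in~\cite{SSW25}. Proposition~\ref{PROP:root}(ii) is a first-order substitute for it. Our constant is exponential in $d\log d$ while theirs is polynomial in $d$, which does not matter for Theorem~\ref{THM:main}.

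\paragraph{Convex polynomial constraints.}
Solution bounds for systems of convex polynomial inequalities go back to Tarasov and Khachiyan~\cite{TK80}; see also~\cite{Kha84}. We have not consulted these two texts, and make no claim about how far they anticipate Theorem~\ref{THM:main}. A later bound in this line of work, for integer points and quasiconvex constraints, has bit length exponential in $n$~\cite[Theorem 9]{HKLW09}.

\section{Technical overview}

In this section only, $\lesssim$ hides factors of size $2^{\poly(\enc{f},\,\enc{P})}$. Drop the constant term of $f$ and write $f(x)=\langle c,x\rangle+g(x)$, where $g$ collects the terms of degree at least two.

\paragraph{The square-root bound.}
By convexity, $s\mapsto g(sx)$ takes values in $[0,g(x)]$ for $0\le s\le1$. It is a polynomial with a double root at $0$, so $g(sx)\lesssim s^2g(x)$ for $|s|\le1$. This includes \emph{negative} $s$, about which convexity alone gives no upper bound. A tangent plane of $g$ lies below $g$, so each row $\ell$ of $L$ satisfies $s\langle\ell,x\rangle\lesssim1+s^2g(x)$. Balancing the two terms gives $\|Lx\|_\infty\lesssim\sqrt{1+g(x)}$.

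\paragraph{One linear program.}
Take $x\in P$ with $f(x)\lesssim1$. On the slice $\{y\in P: Ly=Lx\}$ the function $g$ is constant, so minimizing $f$ there is a linear program. A basic optimal solution $y$ is at least as good as $x$, and Cramer's rule bounds it linearly in the right-hand side. Hence
\[
\|y\|^2\;\lesssim\;1+\|Lx\|_\infty^2\;\lesssim\;1+g(x)\;=\;1+f(y)-\langle c,y\rangle\;\lesssim\;1+\|y\|,
\]
and so $\|y\|\lesssim1$.

\paragraph{Bit complexity.}
The matrix $L$ has exponentially many rows. This costs nothing, because Cramer's rule involves at most $n$ of them. We also never rewrite $f$ in new coordinates, so the sparse encoding needs no special care.

\section{Preliminaries}

\subsection{Notations}

For vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\infty$ is the maximum norm. For a polynomial $p$, we let $\|p\|_1$ be the sum of the absolute values of its coefficients. Note that $\|pq\|_1\le\|p\|_1\|q\|_1$.

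\subsection{Linear programming}

The following textbook fact is the only outside result behind Theorem~\ref{THM:main}.

\begin{lemma}[Basic solutions]\label{LEM:basic}
Let $M$ be an integer matrix with $n$ columns and entries of absolute value at most $K\ge1$, and let $h$ be a real vector. If a linear function is bounded from below on the nonempty polyhedron $\{y: My\le h\}$, then it has a minimizer there with $\|y\|_\infty\le n^nK^{n-1}\|h\|_\infty$.
\end{lemma}
\begin{proof}
The minimizers form a nonempty face. It contains a minimal face, which equals $\{y:M'y=h'\}$ for a subsystem with $r\le n$ linearly independent rows~\cite[Theorem 8.4]{Sch86}. Choose $r$ independent columns of $M'$ and set the other coordinates to zero. By Cramer's rule, each remaining coordinate is a determinant of absolute value at most $r!\,K^{r-1}\|h\|_\infty$ divided by a nonzero integer.
\end{proof}

\subsection{The ellipsoid method}

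For Corollary~\ref{COR:main} only, we use that linear programs can be solved in polynomial time~\cite{Kha79}, and the following case of the theorem on weak convex function minimization.

\begin{proposition}[{\cite[Theorem 4.3.13]{GLS88}, for the body $[-R-1,R+1]^n$}]\label{PROP:ellipsoid}
Let $F:\R^n\to\R$ be a convex function given by an evaluation oracle, let $R\ge1$ be an integer, and let $\epsilon\in(0,1]$ be rational. One can find, in oracle-polynomial time, a rational point $z\in[-R-2,R+2]^n$ such that $F(z)\le F(x)+\epsilon$ for all $x\in[-R,R]^n$.
\end{proposition}

\section{Square-root bound for convex polynomials}

We recall the statement and then prove it.

\PropRoot*

\begin{proof}
The function $g$ is convex with $g(0)=0$ and $\nabla g(0)=0$, so $g\ge0$. Let $G\coloneqq\{0,1,\dots,d\}^n$. For $a\in G$, estimating each monomial separately gives
\begin{equation}\label{EQ:grid}
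\|\nabla g(a)\|_\infty\le d^{d}B\le K \qquad\text{and}\qquad \langle\nabla g(a),a\rangle\le d^{d+1}B\le K/2.
\end{equation}
The first inequality is the claimed bound on the integer matrix $L$.

\smallskip
(i) If $Lx=Ly$, then the polynomial $a\mapsto\langle\nabla g(a),y-x\rangle$ vanishes on $G$. Its degree in each variable is at most $d$, so it is the zero polynomial. Thus $g$ is constant on the segment from $x$ to $y$.

\smallskip
(ii) Put $p(s)\coloneqq g(sx)$. By convexity, $0\le p(s)\le g(x)$ for $s\in[0,1]$. As $p(0)=0$, Lagrange interpolation at the nodes $0,\frac1d,\dots,1$ reads
\[
p(s)=\sum_{j=1}^d p(j/d)\prod_{\substack{0\le i\le d\\ i\ne j}}\frac{d\cdot s-i}{j-i}.
\]
Each product has $d$ factors, each with $\|\cdot\|_1\le2d$. Hence $\|p\|_1\le d(2d)^dg(x)\le\frac K2\,g(x)$. Since $p$ has no constant or linear term, $p(s)\le s^2\|p\|_1$ for $|s|\le1$. For such $s$ and any $a\in G$, the tangent inequality at $a$ and~\eqref{EQ:grid} now give
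\[
\tfrac K2\,s^2g(x)\;\ge\;g(sx)\;\ge\;g(a)+\langle\nabla g(a),sx-a\rangle\;\ge\;s\,\langle\nabla g(a),x\rangle-\tfrac K2.
\]
Choose $s=\pm1/\sqrt{1+g(x)}$. The left-hand side is then at most $K/2$, and we obtain $|\langle\nabla g(a),x\rangle|\le K\sqrt{1+g(x)}$.
\end{proof}

\section{Applications in convex polynomial programming}\label{SEC:applications}

We drop the constant term of $f$, and multiply $f$ and the system $Ax\le b$ by positive common denominators. This changes neither $P$ nor the minimizers, and makes all data integral. Let $d\coloneqq\max\{2,\deg(f)\}$. Let $B$ be the least positive integer that bounds $\|f\|_1$ and the absolute values of the entries of $A$ and $b$, so that $\log B=O(\enc{f}+\enc{P})$. Write
\[
f(x)=\langle c,x\rangle+g(x),\qquad c\coloneqq\nabla f(0).
\]
Then $g$ satisfies the hypotheses of Proposition~\ref{PROP:root}. We take $K$ and $L$ from there, and set
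\[
D\coloneqq(nK)^n,\qquad R\coloneqq D^{d+3}.
\]
Note that $\log R=O(nd^2\log(ndB))\le\poly(\enc{f},\,\enc{P})$.

\subsection{\texorpdfstring{A minimizer of small norm: Proof of Theorem~\ref{THM:main}}{A minimizer of small norm}}\label{SEC:main}

\ThmMain*

\begin{proof}
Lemma~\ref{LEM:basic}, applied to $P$ and the zero objective, gives $x^0\in P$ with $\|x^0\|_\infty\le D$. In particular, $f(x^0)\le BD^d$. Take any $x\in P$ with $f(x)\le f(x^0)$, and consider the linear program
\begin{equation}\label{EQ:LP}
\min_{y\in\R^n}\ \{\langle c,y\rangle:\ Ay\le b,\ Ly=Lx\}.
\end{equation}
The point $x$ is feasible. By Proposition~\ref{PROP:root}(i), every feasible $y$ satisfies $f(y)=\langle c,y\rangle+g(x)$. Since $f$ is bounded from below on $P$, the program is bounded.

By Proposition~\ref{PROP:root}, the constraint matrix of~\eqref{EQ:LP} is integral with entries at most $K$, and the right-hand sides are at most $K\sqrt{1+g(x)}$, both in absolute value. Lemma~\ref{LEM:basic} thus gives an optimal solution $y\in P$ with $\|y\|_\infty\le D\sqrt{1+g(x)}$. By optimality, $f(y)\le f(x)\le BD^d$. Therefore
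\[
\|y\|_\infty^2\;\le\;D^2\big(1+g(x)\big)\;=\;D^2\big(1+f(y)-\langle c,y\rangle\big)\;\le\;D^2\big(1+BD^d+B\|y\|_\infty\big).
\]
Either $\|y\|_\infty\le1$, or we may divide by $\|y\|_\infty$ to get $\|y\|_\infty\le3BD^{d+2}$. In both cases $\|y\|_\infty\le R$.

So every $x\in P$ with $f(x)\le f(x^0)$ is matched or beaten by a point of the compact set $P\cap[-R,R]^n$. A minimizer $x^*$ of $f$ on this set is therefore a minimizer on $P$, and $\|x^*\|\le\sqrt n\,R$.
\end{proof}

\subsection{\texorpdfstring{The algorithm: Proof of Corollary~\ref{COR:main}}{The algorithm}}\label{SEC:algorithm}

\CorMain*

\begin{proof}
Our normalization multiplied $f$ by a positive integer, so an $\epsilon$-minimizer of the normalized polynomial is also one of the original. We may assume that $\epsilon\le1$ is a power of two.

\paragraph{Deciding unboundedness.}
We claim that $\inf_Pf=-\infty$ exactly when the system
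\begin{equation}\label{EQ:ray}
Av\le0,\qquad Lv=0,\qquad\langle c,v\rangle=-1
\end{equation}
has a solution. If $v$ is a solution, then for $x\in P$ and $t\ge0$ we have $x+tv\in P$ and $f(x+tv)=f(x)-t$. If there is none, then no program~\eqref{EQ:LP} has an improving ray, so all of them are bounded. That was the only use of boundedness in Section~\ref{SEC:main}, so $f$ attains its minimum on $P$.

As in the proof of Proposition~\ref{PROP:root}(i),
\begin{equation}\label{EQ:kernel}
Lv=0\quad\iff\quad\sum_{i=1}^nv_i\,\frac{\partial g}{\partial x_i}\ \text{ is the zero polynomial}.
\end{equation}
Comparing coefficients turns the right-hand condition into at most $n$ linear equations per term of $g$, with integer coefficients of absolute value at most $dB$. Hence~\eqref{EQ:ray} can be decided by a linear program of polynomial size.

\paragraph{Finding an approximate minimizer.}
Suppose $f$ is bounded from below on $P$. Then $Q\coloneqq P\cap[-R,R]^n$ contains a minimizer $x^*$. We remove the constraints by the standard device of an exact penalty. On $[-R-2,R+2]^n$, the polynomial $f$ is Lipschitz for the maximum norm with constant $\Lambda\coloneqq dB(R+2)^{d-1}$. Define
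\[
F(z)\coloneqq f(z)+\Lambda\cdot\min_{x\in Q}\|z-x\|_\infty.
\]
This function is convex, and linear programming evaluates it exactly at rational points in polynomial time. Proposition~\ref{PROP:ellipsoid} yields $z\in[-R-2,R+2]^n$ with $F(z)\le F(x^*)+\epsilon=f(x^*)+\epsilon$. One more linear program finds $\tilde x\in Q$ nearest to $z$ in the maximum norm. Then $\tilde x\in P$ and
\[
f(\tilde x)\le f(z)+\Lambda\|z-\tilde x\|_\infty=F(z)\le f(x^*)+\epsilon.\qedhere
\]
\end{proof}

\appendix

\section{Recovering the structure theorem}\label{APP:structure}

The structure theorem of~\cite{SSW25} was not needed above, but it follows from the same two ingredients. We write $x_\mU$ for the orthogonal projection of $x$ onto a subspace $\mU$.

\begin{theorem}[{\cite[Theorem 1.3]{SSW25}}]
Given a convex polynomial $f\in\Q[x]$, one can compute in time $\poly(\enc{f})$ a matrix $U\in\Q^{k\times n}$ with orthogonal rows and row space $\mU$, a rational vector $w\in\mU^\perp$, and a rational quadratic $q$ in $k$ variables, such that
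\[
f(x)=f(x_\mU)-\langle w,x\rangle\qquad\text{and}\qquad f(x_\mU)\ge q(Ux)\qquad(\forall x\in\R^n).
\]
The quadratic $q$ is $\mu$-strongly convex for some $\mu\ge2^{-\poly(\enc{f})}$.
\end{theorem}

\begin{proof}
Normalize as in Section~\ref{SEC:applications}, with no constraints, so that $\log D\le\poly(\enc{f})$. Put $\mU\coloneqq(\ker L)^\perp$ and $w\coloneqq c_\mU-c$. By~\eqref{EQ:kernel}, Gaussian elimination and Gram--Schmidt orthogonalization compute $w$ and a rational orthogonal basis $u_1,\dots,u_k$ of $\mU$ in polynomial time~\cite[Section 1.4]{GLS88}. These basis vectors are the rows of $U$. Proposition~\ref{PROP:root}(i) gives $g(x)=g(x_\mU)$, which is the claimed identity.

Next, apply Lemma~\ref{LEM:basic} to the system $Ly=Lx$ and the zero objective. With Proposition~\ref{PROP:root}(ii), this gives a point $y$ such that $y_\mU=x_\mU$ and $\|y\|_\infty\le D\sqrt{1+g(x)}$. Hence $\|x_\mU\|^2\le\|y\|^2\le nD^2(1+g(x_\mU))$, that is,
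\[
f(x_\mU)\ge\frac{\|x_\mU\|^2}{nD^2}+\langle c,x_\mU\rangle-1=q(Ux),
\qquad
q(z)\coloneqq\sum_{i=1}^k\frac1{\|u_i\|^2}\left(\frac{z_i^2}{nD^2}+\langle c,u_i\rangle z_i\right)-1.
\]
This quadratic has no cross terms, and the coefficient of each $z_i^2$ is at least $2^{-\poly(\enc{f})}$. This gives the bound on $\mu$. To undo the normalization, divide $w$, $q$ and $\mu$ by the common denominator, and add the original constant term to $q$.
\end{proof}

\end{document}
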